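# A Sharp $\sqrt3$ Threshold for Fault-Tolerant Euclidean Committee Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study min-max committee selection in Euclidean space of arbitrary dimension, where the chosen committee may exceed the target size $k$ by a constant factor. In general metrics, no such increase allows an approximation ratio below 3. We prove that in Euclidean space the threshold is exactly $\sqrt3$. Our main results are the following: (1) a committee of size $20k/\varepsilon$ with score at most $\sqrt{3+\varepsilon}$ times the optimum can be found in polynomial time, and the factor $1/\varepsilon$ is tight for the natural linear program; (2) the same ratio is attainable for replacing failed members, and for designing a committee that tolerates any fixed number of failures; and (3) every ratio below $\sqrt3$ is NP-hard for these problems, however large the constant increase in size.

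## 1 Introduction and Problem Statement

A spatial election places voters and candidates in $\mathbb R^d$, with one coordinate per issue. The min-max Chamberlin–Courant rule asks for $k$ candidates such that every voter has one of them nearby. In facility location this is the Euclidean $k$-supplier problem.

Sonar, Suri and Xue [22] introduced a fault-tolerant version, in which candidates may fail and failed committee members are replaced. Their constant-factor approximations hold in every metric space and make no use of geometry. Their approximation scheme does use geometry, but its running time is doubly exponential in $d$. This raises a basic question: how much does Euclidean geometry help when the number of issues is large? We answer it exactly for algorithms that may use a constant factor more seats than the optimum.

Let $V$ be a set of $n$ voters and $C$ a set of $m$ candidates, given as rational points in $\mathbb R^d$. The dimension is part of the input, and several candidates may share a location. The *score* of a committee $T\subseteq C$ is $\sigma(T)=\max_{v\in V}\min_{c\in T}|v-c|$. When a set $J\subseteq C$ fails, the surviving members keep their seats and at most $|T\cap J|$ replacements may be added. The *$f$-tolerant score* is

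$$\sigma_f(T)=\max_{J\subseteq C,\ |J|\le f}\ \ \min_{R\subseteq C\setminus J,\ |R|\le|T\cap J|}\ \sigma\big((T\setminus J)\cup R\big).$$

We consider $(\alpha,\beta)$-approximations for the two optimization problems of [22].

> **Optimal Replacement Problem (ORP)**
> **Input:** An election $(V,C)$, a committee $T$ and a failing set $J$.
> **Goal:** Find $R\subseteq C\setminus J$ with $|R|\le\beta|T\cap J|$ such that $\sigma((T\setminus J)\cup R)$ is at most $\alpha$ times the best score attainable with $|T\cap J|$ replacements.

> **Optimal Fault-Tolerant Committee (OFTC)**
> **Input:** An election $(V,C)$, a size $k$ and a fault parameter $f<m$.
> **Goal:** Find $T\subseteq C$ with $|T|\le\beta k$ and $\sigma_f(T)\le\alpha\cdot\min_{|T^*|\le k}\sigma_f(T^*)$.

In OFTC only the committee size is relaxed, so each failed member still earns a single replacement. The case $f=0$ is the $k$-supplier problem.

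### 1.1 Our Results

We show that, unless P = NP, the infimum of the ratios $\alpha$ attainable in polynomial time with a constant $\beta$ is $\sqrt3$. This holds for ORP, and for OFTC with every fixed $f$. In the table, $0<\varepsilon\le1$.

| Problem | Ratio $\alpha<\sqrt3$ | Ratio $\alpha=\sqrt{3+\varepsilon}$ |
|---|---|---|
| $k$-supplier ($f=0$) | NP-hard for every constant $\beta$ (Theorem 4) | $\beta=20/\varepsilon$ (Theorem 2); integrality gap $\Omega(1/\varepsilon)$ (Theorem 3) |
| ORP, any number of failures | NP-hard for every constant $\beta$ (Theorem 4) | $\beta=20/\varepsilon$ (Theorem 9) |
| OFTC, fixed $f$ | NP-hard for every constant $\beta$ (Theorem 4) | $\beta=O_f(1/\varepsilon)$ (Theorem 12) |

Our main new tool is a potential function for rounding fractional covers. It measures the distance from each candidate to the convex hull of its uncovered voters. The algorithms and the reduction are deterministic.

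Three questions remain open. We do not improve the known ratio for committees of size exactly $k$. Our OFTC algorithm needs $f$ to be fixed. Finally, our $\Omega(1/\varepsilon)$ bound is an integrality gap rather than an NP-hardness result.

### 1.2 Related Work

In general metrics, $k$-supplier has a 3-approximation [14], and the hardness of set cover [18] rules out a smaller ratio for every constant $\beta$. Sonar, Suri and Xue [22] obtain ratio 3 for ORP, and ratio 5 for OFTC, improving to 3 for fixed $f$.

For Euclidean $k$-supplier with $\beta=1$, Nagarajan, Schieber and Shachnai [19] achieve $1+\sqrt3$, and ratios below $\sqrt7$ are NP-hard [8]. See [17] for extensions. The argument of [19] bounds how many well-separated voters fit in a unit ball. It extends directly to ratio $1+\sqrt2+\varepsilon$ with $\beta=O(1/\varepsilon)$, and we know of no better earlier bound for constant $\beta$. In fixed dimension, shifting [13] brings both parameters close to 1. In arbitrary dimension, Alon, Hanneke, Moran and Waknine [1] round fractional covers by balls with an arbitrarily small constant loss in radius and a logarithmic loss in size. Theorem 2 removes the logarithm, at a larger radius.

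The closest work on hardness is by Cohen-Addad, Karthik and Lee [6]. We use their embedding of $t$-sets and $(t-1)$-sets at distances 1 and at least $\sqrt3$. Their inapproximability results for large $t$ assume the Johnson Coverage Hypothesis, whereas Theorem 4 is unconditional. Guruswami and Sandeep [12] study the associated minimization problem.

Our reduction combines a set cover gadget [18], a discrepancy bound [3], the dense model theorem [11, 10, 21], and the densification argument of Conlon, Fox and Zhao [7]. We prove the versions we need. On the algorithmic side, measuring progress by a nearest point or an enclosing ball goes back to [9, 4], and the search in Lemma 10 follows [5].

## 2 Committees without Faults

The optimal score is one of the $nm$ voter–candidate distances. The value 0 is easy to test, because it calls for a member at every distinct voter location. Each of our algorithms therefore tries the positive distances in increasing order. It stops at the first one for which its linear program is feasible, and rescales that distance to 1. Only squared distances enter the computation, so the arithmetic stays rational.

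Fix a rational $\varepsilon\in(0,1]$. Let $N(v)$ be the set of candidates within distance 1 of voter $v$, and let $N(X)=\bigcup_{v\in X}N(v)$. Let $B(c)$ be the set of voters within distance 1 of candidate $c$. For $y\in\mathbb R_{\ge0}^C$, write $y(S)=\sum_{c\in S}y_c$. We call $y$ a *fractional cover* if $y(N(v))\ge1$ for every voter $v$.

### 2.1 Rounding a Fractional Cover

For a candidate $c$ and a set $A\subseteq B(c)$, define

$$\varphi(c,A)=\frac1{\varepsilon+\operatorname{dist}(c,\operatorname{conv}A)^2},\qquad\varphi(c,\emptyset)=0.$$

This value lies in $[0,1/\varepsilon]$ and cannot increase when $A$ shrinks. It is computable in polynomial time by convex quadratic programming [16]. For a candidate $b$ and any set $A$ of voters, let

$$A^b=\{v\in A:\ |v-b|^2>3+\varepsilon\}$$

be the voters of $A$ that $b$ does not serve. The next lemma drives all our algorithms.

**Lemma 1.** *Let $p$ be a voter and let $S\subseteq N(p)$ be nonempty. For each $c\in S$, let $\mu_c>0$ and $p\in A_c\subseteq B(c)$. Then some $b\in S$ satisfies*

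$$\sum_{c\in S}\mu_c\big(\varphi(c,A_c)-\varphi(c,A_c^b)\big)\ \ge\ \frac1{20}\sum_{c\in S}\mu_c.$$

*Proof.* Translate so that $p=0$. Then $|c|\le1$ for all $c\in S$. Let $z_c$ be the shortest vector in $\operatorname{conv}(A_c)-c$, and put $r_c=\varepsilon+|z_c|^2$, so that $\varphi(c,A_c)=1/r_c$. Every $w\in\operatorname{conv}(A_c)-c$ satisfies

$$\langle z_c,w\rangle\ge|z_c|^2,\qquad\text{equivalently}\qquad|w|^2\ge|z_c|^2+|w-z_c|^2.\tag{1}$$

Since $p\in A_c$, we may take $w=-c$, which gives $-\langle z_c,c\rangle\ge|z_c|^2$. For $b,c\in S$, define

$$g=g(c,b)=|z_c|^2+\varepsilon/2+\langle z_c+c,\,b\rangle,\qquad g_+=\max(g,0).$$

We have $|z_c+c|^2\le1-|z_c|^2$, and hence $g\le|z_c|^2+\sqrt{1-|z_c|^2}+\tfrac12\le2$.

We first bound the decrease for one pair $(c,b)$. Let $v\in A_c^b$ and $w=v-c$. Since $|w|,|b|,|c|\le1$,

$$3+\varepsilon<|w-(b-c)|^2\le3-2\langle w,b-c\rangle-2\langle b,c\rangle.$$

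Thus $\langle w,b-c\rangle<-\langle b,c\rangle-\varepsilon/2$. If $A_c^b\neq\emptyset$, this linear inequality also holds for the shortest vector $z'$ in $\operatorname{conv}(A_c^b)-c$. Therefore

$$\langle z_c-z',\,b-c\rangle\ \ge\ \langle z_c,b\rangle-\langle z_c,c\rangle+\langle b,c\rangle+\varepsilon/2\ \ge\ g.$$

As $|b-c|\le2$, we get $|z'-z_c|\ge g_+/2$. Now (1) gives $|z'|^2\ge|z_c|^2+g_+^2/4$, and so

$$\varphi(c,A_c)-\varphi(c,A_c^b)\ \ge\ \frac1{r_c}-\frac1{r_c+g_+^2/4}\ \ge\ \frac1{r_c}\cdot\frac{g_+^2}{4r_c+2g_+}.\tag{2}$$

The last step uses $g_+\le2$. Inequality (2) also holds when $A_c^b=\emptyset$, since the decrease is then $1/r_c$.

Next we average. Let $Z=\sum_{c\in S}\mu_c/r_c$. Draw $b$ and $c$ independently from the distribution that gives each $c\in S$ probability $\mu_c/(r_cZ)$. Put $\bar c=\mathbb E\,c=\mathbb E\,b$ and $\bar z=\mathbb E\,z_c$. Since $\langle\bar z+\bar c,\bar c\rangle\ge-|\bar z|^2/4\ge-\mathbb E|z_c|^2/4$, we have

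$$\mathbb E\,g_+\ \ge\ \mathbb E\,g\ \ge\ \tfrac34\,\mathbb E|z_c|^2+\varepsilon/2\ \ge\ \tfrac12\,\mathbb E\,r_c.$$

By (2) and Cauchy–Schwarz, the expectation over $b$ of the left side in the lemma is at least

$$Z\cdot\mathbb E\frac{g_+^2}{4r_c+2g_+}\ \ge\ Z\cdot\frac{(\mathbb E\,g_+)^2}{4\,\mathbb E\,r_c+2\,\mathbb E\,g_+}\ \ge\ \frac{Z\,\mathbb E\,r_c}{20}=\frac1{20}\sum_{c\in S}\mu_c.\qquad\blacksquare$$

Given a fractional cover $y$ and a set $A$ of voters, put $\Phi(A)=\sum_cy_c\,\varphi(c,A\cap B(c))$. Our algorithm is greedy with respect to $\Phi$.

> **Algorithm 1.** Start with $T=\emptyset$ and $A=V$. While $A\ne\emptyset$, choose $b\in C$ minimizing $\Phi(A^b)$, add $b$ to $T$, and replace $A$ by $A^b$. Return $T$.

**Theorem 2.** *Given a fractional cover $y$, Algorithm 1 finds in polynomial time a committee with at most $20\,y(C)/\varepsilon$ members and score at most $\sqrt{3+\varepsilon}$. Hence Euclidean $k$-supplier has a $(\sqrt{3+\varepsilon},\,20/\varepsilon)$-approximation in every dimension.*

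*Proof.* Initially $\Phi\le y(C)/\varepsilon$. In any iteration, take a voter $p\in A$. Apply Lemma 1 with $S=\{c\in N(p):y_c>0\}$, $\mu_c=y_c$ and $A_c=A\cap B(c)$. No term of $\Phi$ can increase, so some candidate lowers $\Phi$ by at least $y(N(p))/20\ge1/20$. Since $\Phi\ge0$, there are at most $20\,y(C)/\varepsilon$ iterations. When $A$ is empty, every voter is within $\sqrt{3+\varepsilon}$ of $T$.

For the last claim, an optimal committee is itself a fractional cover of mass at most $k$ at the optimal distance. $\blacksquare$

### 2.2 A Matching Integrality Gap

No rounding procedure can improve the dependence on $\varepsilon$ in Theorem 2 by more than a constant factor.

**Theorem 3.** *For every $0<\varepsilon\le1/50$, there is an election with a fractional cover of mass at most $k$ in which every committee of score at most $\sqrt{3+\varepsilon}$ has at least $k/(400\varepsilon)$ members.*

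*Proof.* Let $q=\lfloor2/\varepsilon\rfloor\ge100$, let $t$ be large, and let $\Omega=[q]^t$. A *line* is a set of $q$ points of $\Omega$ that agree in all but one coordinate. Place each $x\in\Omega$ at $\sum_i\mathbf e_{i,x_i}\in\mathbb R^{t\times q}$, and place each line at the centroid of its points.

The squared distance from a line to a point is $1-1/q$ if the point lies on it, and at least $3-1/q$ otherwise. The ratio of these values is $3+2/(q-1)>3+\varepsilon$. Rescale so that incident pairs are at distance 1.

Let $C$ contain each point of $\Omega$ independently with probability $1/2$. The voters are the lines with at least $q/4$ points of $C$. Setting $y_c=4/q$ gives a fractional cover of mass at most $k=4q^{t-1}$. By Hoeffding's and Markov's inequalities, with probability at least $3/4$ at most a $4e^{-q/8}$ fraction of the lines are not voters.

For $T\subseteq\Omega$, $x\in\Omega$ and $0\le j<q$, let $h_j^T(x)$ be the fraction of the $t$ lines through $x$ that contain exactly $j$ points of $T\setminus\{x\}$. Put $\gamma=e^{-q/8}/q$. We claim that, with probability more than $1/2$,

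$$\mathbb E_x\big[(2\cdot\mathbf 1_C(x)-1)\,h_j^T(x)\big]\le\gamma\qquad\text{for all }T\text{ and }j.\tag{3}$$

To prove this, we approximate $h_j^T$ from a small fingerprint of $T$, in the spirit of [15]. Fix $\zeta\in(0,1/2)$ with $2\zeta\ln(e/\zeta)\le\gamma^2/16$. Let $W$ contain each point of $\Omega$ independently with probability $\zeta$. Estimate $h_j^T(x)$ by counting only the lines whose other $q-1$ points all lie in $W$, and multiplying by $\zeta^{1-q}$. This estimate is unbiased. Its variance is at most $\zeta^{1-q}/t$, because the lines through $x$ meet only at $x$.

Let $\hat h$ be the estimate truncated at 1. For large $t$, Markov's inequality gives a set $W$ with $|W|\le2\zeta q^t$ and $\mathbb E_x|\hat h-h_j^T|\le\gamma/2$. The function $\hat h$ is determined by $(j,W,T\cap W)$. It therefore belongs to a family, independent of $C$, of at most

$$q\,(e/\zeta)^{2\zeta q^t}\le q\,e^{\gamma^2q^t/16}$$

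functions. For each of them, Hoeffding's inequality shows that $\mathbb E_x[(2\cdot\mathbf 1_C-1)\hat h]>\gamma/2$ has probability at most $e^{-\gamma^2q^t/8}$. A union bound proves the claim for large $t$.

Fix $C$ with both properties, and let $T\subseteq C$ have score at most $\sqrt{3+\varepsilon}$. Let $\lambda_j$ be the fraction of lines with exactly $j$ points of $T$. Every voter is a line that meets $T$, so $\lambda_0\le4e^{-q/8}$. Double counting, (3) and $T\subseteq C$ give

$$\frac{j+1}{q}\,\lambda_{j+1}=\mathbb E[\mathbf 1_T\,h_j^T]\ \le\ \mathbb E[(1-\mathbf 1_T)\,h_j^T]+\gamma=\frac{q-j}{q}\,\lambda_j+\gamma.$$

Dividing by $\binom{q-1}{j}$ yields $\lambda_{j+1}/\binom q{j+1}\le\lambda_j/\binom qj+\gamma$. Hence $\lambda_j\le5e^{-q/8}\binom qj$ for every $j$, and

$$\sum_{j\le q/50}\lambda_j\le5e^{-q/8}(50e)^{q/50}\le5e^{-q/40}\le\tfrac12.$$

At least half of the lines thus contain more than $q/50$ points of $T$. It follows that $|T|\ge q^t/100=kq/400\ge k/(400\varepsilon)$. $\blacksquare$

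## 3 Fault-Tolerant Committees

We first show that $\sqrt3$ cannot be beaten for either fault-tolerant problem, and then give algorithms that approach it.

### 3.1 Hardness Results

**Theorem 4.** *For all constants $\alpha<\sqrt3$, $\beta\ge1$ and $f\ge0$, computing an $(\alpha,\beta)$-approximation is NP-hard for OFTC with fault parameter $f$. The same holds for ORP.*

We start from the following form of set cover hardness.

**Lemma 5.** *For every $\tau\ge1$, there are constants $D\ge2$ and $\theta\in(0,1)$ for which the following is NP-hard. The input is an integer $k$ and a family $\mathcal S$ of at most $Dk$ subsets of a universe $\mathcal U$, with each element in at least one and at most $D$ sets. Distinguish between:*

- *(yes) some $k$ sets cover $\mathcal U$;*
- *(no) any $\tau k$ or fewer sets miss at least $\theta|\mathcal U|$ elements.*

*Proof.* A Label Cover instance is a bipartite graph, regular on each side, with a map $\pi_e:\Sigma\to\Sigma$ on each edge $e=(u,w)$. Labels $a$ at $u$ and $b$ at $w$ satisfy $e$ if $\pi_e(a)=b$. For every $\eta>0$ there is an alphabet $\Sigma$ for which it is NP-hard to distinguish fully satisfiable instances from those in which at most an $\eta$ fraction of the edges can be satisfied [2, 20]. Take $\eta=1/(256\tau^2)$.

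We may assume that both sides have $k/2$ vertices. Indeed, replacing vertices by copies and joining all copies of adjacent vertices preserves both the value and regularity.

The elements are the pairs $(e,z)$ with $z\in\{0,1\}^\Sigma$, and there is one set for each vertex and label. For $e=(u,w)$, the element $(e,z)$ lies in the set $(u,a)$ if $z_{\pi_e(a)}=1$, and in the set $(w,b)$ if $z_b=0$. Thus $D=2|\Sigma|$ works, and a satisfying labeling gives a cover by $k$ sets.

In the no case, a choice of at most $\tau k$ sets gives each vertex a list of labels. By Markov's inequality, both lists have size at most $8\tau$ on at least half of the edges. At most a $64\tau^2\eta=1/4$ fraction of all edges have such short lists containing a satisfying pair, as choosing random labels from the lists shows. So at least a quarter of the edges have short lists with no satisfying pair. On each such edge, at least a $2^{-16\tau}$ fraction of the elements is missed. Take $\theta=2^{-16\tau-2}$. $\blacksquare$

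**The construction.** Apply Lemma 5 with $\tau=12\beta$, and put $t=\lceil16D^2/\theta\rceil$. Let $\rho=2^{-a}$ be the largest power of $1/2$ with $\rho|\mathcal S|\le\theta/(32t)$. Identify the sets in $\mathcal S$ with distinct strings in $\mathbb F_2^a$.

We use two positive constants $\gamma$ and $\delta\le1/(4D)$. They depend only on $D$ and $\theta$ and are chosen at the end. Let $\mathbb F$ be the field whose size $Q$ is the least power of two satisfying

$$\rho^{-1}(t/Q)^{2^{1-t}}\le\delta\rho^{2D}.$$

Then $Q>2^a$, and $Q$ is polynomial in $|\mathcal S|$. Fix a surjective $\mathbb F_2$-linear map $L:\mathbb F\to\mathbb F_2^a$.

A point $x\in\mathbb F^t$ has one *facet* in each direction $j\in[t]$, obtained by deleting coordinate $j$. The *label* of this facet is $L(\prod_{i\ne j}x_i)$. The election is as follows.

- The candidates are the facets whose label is a set in $\mathcal S$.
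- A point $x$ is a voter if, for some element $e\in\mathcal U$, every set containing $e$ labels a facet of $x$.
- The committee size is $k'=2kt\rho Q^{t-1}$.

Place $x$ at $\sum_i\mathbf e_{i,x_i}\in\mathbb R^{t\times Q}$, and its facet in direction $j$ at $\sum_{i\ne j}\mathbf e_{i,x_i}$. A voter is at distance 1 from its own facets and at distance at least $\sqrt3$ from every other facet. The construction takes polynomial time.

**Pseudorandomness of the labels.** For $s\in\mathcal S$, define $\nu_{j,s}:\mathbb F^t\to\{0,1/\rho\}$ to be nonzero exactly when the facet in direction $j$ has label $s$. Unless stated otherwise, expectations are over uniform $x\in\mathbb F^t$.

A *$j$-test* is a product $\prod_{i\ne j}h_i$, where $h_i$ takes values in $[0,1]$ and depends on neither $x_i$ nor $x_j$. For a function $\psi$ independent of $x_j$, let $\|\psi\|_j$ be the maximum of $|\mathbb E\,\psi h|$ over all $j$-tests $h$. By fixing $x_j$, we obtain the following bound for any functions $h_i:\mathbb F^t\to[0,K_i]$ with $h_i$ independent of $x_i$:

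$$\Big|\mathbb E\,\psi\prod_{i\ne j}h_i\Big|\le\|\psi\|_j\prod_{i\ne j}K_i.\tag{4}$$

**Lemma 6.** *For all $j$ and $s$, we have $\|\nu_{j,s}-1\|_j\le\delta\rho^{2D}$.*

*Proof.* By Fourier expansion over $\mathbb F_2^a$, the function $\nu_{j,s}-1$ is a sum of fewer than $1/\rho$ terms $\pm\chi(\prod_{i\ne j}x_i)$, with $\chi$ a nontrivial additive character of $\mathbb F$. Let $h$ be a $j$-test. Applying Cauchy–Schwarz once in each of the $t-1$ variables eliminates $h$ and gives

$$\Big|\mathbb E\,\chi\Big(\prod_{i\ne j}x_i\Big)h\Big|^{2^{t-1}}\le\mathbb E_{x,x'}\,\chi\Big(\prod_{i\ne j}(x_i+x_i')\Big)\le\frac tQ.$$

The last step holds because the average over one factor vanishes unless another factor is zero. The choice of $Q$ completes the proof. $\blacksquare$

In particular, $|\mathbb E\,\nu_{j,s}-1|\le\delta$. More generally, consider a product of $r\le D+1$ functions $\nu_{j,s}$ with distinct directions. By (4), replacing one factor by 1 changes the mean by at most $\delta$. Hence

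$$\Big|\mathbb E\prod_{i=1}^r\nu_{j_i,s_i}-1\Big|\le r\delta\le1.\tag{5}$$

The next lemma replaces a sparse function by a bounded one.

**Lemma 7.** *Suppose that $\delta$ is small enough in terms of $\gamma$. If $F$ is independent of $x_j$ and $0\le F\le\nu_{j,s}$, then there is a function $G$, independent of $x_j$, with $0\le G\le1$ and $\|F-G\|_j\le\gamma$.*

*Proof.* Write $\nu=\nu_{j,s}$. Let $\mathcal H$ be the convex hull of the $j$-tests and their negatives. It is closed under products and contains the constant 1.

If no such $G$ exists, the minimax theorem gives $h\in\mathcal H$ with $\mathbb E(F-G)h>\gamma$ for every $[0,1]$-valued $G$ independent of $x_j$. Taking $G=\mathbf 1[h>0]$ yields $\mathbb E(\nu-1)h_+>\gamma$, where $h_+=\max(h,0)$.

Choose a polynomial that is within $\gamma/6$ of $u\mapsto\max(u,0)$ on $[-1,1]$. Let $K$ be the sum of the absolute values of its coefficients, so that $K$ depends only on $\gamma$. Every power of $h$ lies in $\mathcal H$, and therefore

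$$\mathbb E(\nu-1)h_+\le K\delta+\tfrac\gamma6\,\mathbb E(\nu+1)\le K\delta+\gamma/2.$$

This is a contradiction when $\delta\le\gamma/(2K)$. $\blacksquare$

This replacement nearly preserves the means of products.

**Lemma 8.** *Let $j_1,\dots,j_r$ be distinct directions, with $r\le D$. Let $F_i$ and $G_i$ be independent of $x_{j_i}$, with $0\le G_i\le1$. Suppose that for each $i$, either $F_i=G_i$, or $0\le F_i\le\nu_{j_i,s_i}$ and $\|F_i-G_i\|_{j_i}\le\gamma$. Then*

$$\Big|\mathbb E\prod_iF_i-\mathbb E\prod_iG_i\Big|\le\eta,$$

*where $\eta$ depends only on $D,\gamma,\delta$ and tends to 0 as $\gamma,\delta\to0$.*

*Proof.* Call $i$ *sparse* if $F_i\ne G_i$. Put $\nu_i=\nu_{j_i,s_i}$ for sparse $i$, and $\nu_i=1$ otherwise. We prove a bound $\eta_\ell$ by induction on the number $\ell$ of sparse indices, starting with $\eta_0=0$.

Suppose index 1 is sparse. Let $F'$, $G'$ and $\nu'$ be the averages over $x_{j_1}$ of $\prod_{i\ge2}F_i$, $\prod_{i\ge2}G_i$ and $\prod_{i\ge2}\nu_i$. Put $H=F'-G'$. We need three estimates.

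(a) *$\mathbb E|H|\le2\eta_{\ell-1}$.* Apply the induction hypothesis with both $F_1$ and $G_1$ replaced by $\mathbf 1[H>0]$, and then by $\mathbf 1[H<0]$.

(b) *$\mathbb E(\nu'-1)^2\le4D\delta$.* Expand $\mathbb E\,\nu'^2$ using two independent copies of $x_{j_1}$, and replace its at most $2D$ factors by 1, one at a time. When a copy of $\nu_i$ is replaced, its other copy does not depend on the same copy of $x_{j_1}$. Both copies of any other $\nu_l$ are independent of $x_{j_l}$. By (4) and Lemma 6, each replacement costs at most $\delta$. Thus $\mathbb E\,\nu'^2\le1+2D\delta$, while (5) gives $\mathbb E\,\nu'\ge1-D\delta$.

(c) *$|\mathbb E(\nu_1-1)H^2|\le4\delta$.* Expand $H^2$ in the same way and fix the two copies of $x_{j_1}$. This gives four terms. Each is a product over $i\ge2$ of functions that are independent of $x_{j_i}$ and take values in $[0,\rho^{-2}]$. Apply (4) and Lemma 6 to each term.

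Since $0\le F'\le\nu'$ and $0\le G'\le1$, we have $|H|\le1+|\nu'-1|$. By (b), $\mathbb E H^2\le4$. Then (a), (b) and Cauchy–Schwarz give

$$\mathbb EH^2\le\mathbb E|H|+\mathbb E\big[|H|\,|\nu'-1|\big]\le2\eta_{\ell-1}+4\sqrt{D\delta}.$$

The difference we want to bound equals $\mathbb E\,F_1H+\mathbb E(F_1-G_1)\prod_{i\ge2}G_i$. The second term is at most $\gamma$ in absolute value, by (4). The first is at most $(\mathbb E\,\nu_1\cdot\mathbb E\,\nu_1H^2)^{1/2}$ in absolute value. Using (c), we may therefore take

$$\eta_\ell=\gamma+\Big(2\big(2\eta_{\ell-1}+4\sqrt{D\delta}+4\delta\big)\Big)^{1/2},\qquad\eta=\max_{\ell\le D}\eta_\ell.\qquad\blacksquare$$

*Proof of Theorem 4.* Choose $\gamma$, and then $\delta$, so that Lemma 7 applies, $\eta\le\theta/16$ in Lemma 8, and $D(\gamma+\delta)\le1$.

In the yes case, select every candidate whose label is one of the $k$ covering sets. Each label occurs at most $2\rho Q^{t-1}$ times in each direction, so this committee has at most $k'$ members. Every voter has a selected facet, so the score is at most 1.

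In the no case, let $T$ be any committee with $|T|\le\beta k'$. Let $F_{j,s}$ be $\nu_{j,s}$ times the indicator that the facet in direction $j$ is not in $T$. Let $G_{j,s}$ be the function given by Lemma 7, and define

$$u_s(x)=1-\frac1t\sum_jG_{j,s}(x)\in[0,1].$$

The constant 1 is a test, so $\mathbb E\,G_{j,s}\ge\mathbb E\,F_{j,s}-\gamma$. Therefore

$$\mathbb E\sum_{s\in\mathcal S}u_s\le|\mathcal S|(\gamma+\delta)+\frac{|T|}{t\rho Q^{t-1}}\le3\beta k.$$

At least half of the points $x$ thus satisfy $\sum_su_s(x)\le6\beta k$. For such a point, select each set $s$ independently with probability $u_s(x)$. With probability at least $1/2$, at most $12\beta k$ sets are selected, and then a $\theta$ fraction of $\mathcal U$ is missed. Averaging over $x$ and a uniform element $e\in\mathcal U$ gives

$$\mathbb E_{x,e}\prod_{s\ni e}(1-u_s(x))\ge\theta/4.$$

The product is the mean of $\prod_{s\ni e}G_{j(s),s}(x)$ over independent uniform directions $j(s)$. Two of these directions coincide with probability at most $D^2/t\le\theta/16$. So there are an element $e$ and distinct directions $j(s)$ with $\mathbb E\prod_{s\ni e}G_{j(s),s}\ge3\theta/16$. By Lemma 8,

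$$\mathbb E\prod_{s\ni e}F_{j(s),s}\ge\theta/8.$$

Consider the points that also have a candidate facet in some other direction. Summing (5) over that direction and its label, we see that they contribute at most $2t\rho|\mathcal S|\le\theta/16$ to this mean. Hence some point with no other candidate facet has a positive product. This point is a voter, and none of its facets is in $T$. Thus $\sigma(T)\ge\sqrt3$, which proves the theorem for $f=0$.

For $f>0$, make $f+1$ copies of every candidate, as in [22]. A failed member can always be replaced by a copy, so $\sigma_f(T)=\sigma(T)$ for every $T$. For ORP, add $k'$ new candidates and let them be both the committee and the failing set. $\blacksquare$

### 3.2 Optimal Replacement Problem

Theorem 2 applies directly to replacement, with no restriction on the number of failures.

**Theorem 9.** *ORP has a polynomial-time $(\sqrt{3+\varepsilon},\,20/\varepsilon)$-approximation in every dimension.*

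*Proof.* For a guessed score, rescaled to 1, discard the voters within distance 1 of $T\setminus J$ and the candidates in $J$. If the guess is optimal, the remaining voters have a fractional cover of mass at most $|T\cap J|$. Take the smallest guess for which such a cover exists, and round it using Theorem 2. $\blacksquare$

### 3.3 Optimal Fault-Tolerant Committee

Designing the committee is harder, because every failing set must be repaired without extra replacements. We use two additional ideas. First, a failing set that cannot be repaired has a witness with a bounded number of voters, which yields a linear constraint. Second, each candidate carries $f+1$ copies of the potential, so that one copy is unaffected by the failure.

Throughout, $f$ is fixed and $M=(f+1)^{45f}$.

**Lemma 10.** *Given $X\subseteq V$, $C'\subseteq C$ and $0\le j\le f$, we can find in polynomial time one of the following:*

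1. *at most $j$ candidates of $C'$ that cover $X$ within distance $\sqrt3$;*
2. *a nonempty set $X'\subseteq X$, with $|X'|\le M$, that cannot be covered within distance 1 by $j$ or fewer candidates of $C'$.*

*Proof.* The case $j=0$ is immediate. Otherwise, explore a tree whose nodes are tuples $(Y_1,\dots,Y_j)$ of subsets of $X$. At the root, all the subsets are empty. A node is *live* if each nonempty $Y_i$ lies within distance 1 of some candidate $c_i\in C'$.

At a live node, stop with the first outcome if these candidates cover $X$ within $\sqrt3$. If they do not, select a voter $x\in X$ farther than $\sqrt3$ from all of them. Create $j$ children, the $i$-th by adding $x$ to $Y_i$.

We now bound the depth. Suppose $Y_i\neq\emptyset$ has a smallest enclosing ball with center $o$ and radius $r$. Since $o$ is a convex combination of points of $Y_i$ at distance $r$ from it, every point $u$ satisfies

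$$\max_{v\in Y_i}|u-v|^2\ge r^2+|u-o|^2.\tag{6}$$

Taking $u=c_i$ gives $|c_i-o|\le\sqrt{1-r^2}$. Hence

$$|x-o|>\sqrt3-\sqrt{1-r^2}\ge r+\sqrt3-\sqrt2>r+0.3.$$

Let $o'$ and $r'$ be the center and radius after $x$ is added. If $|o'-o|\ge0.15$, then (6) gives $r'^2\ge r^2+0.15^2$. Otherwise $r'\ge|x-o'|>r+0.15$, and the same inequality follows. At a live node all radii are at most 1, so $|Y_i|\le45$. There are therefore at most $\sum_{h\le45j}j^h\le M$ live nodes.

If the search never stops with the first outcome, let $X'$ consist of all the selected voters. Suppose that $j$ candidates of $C'$, with repetition allowed, cover $X'$ within distance 1. From the root, always add the selected voter to a set $Y_i$ for which the $i$-th of these candidates covers it. This gives an infinite path of live nodes, a contradiction. $\blacksquare$

Call a pair $(X,S)$ *critical* if $1\le|X|\le M$ and there is a set $J$ with $S\subseteq J\subseteq C$ and $|J|\le f$ such that $X$ cannot be covered within distance 1 by $|S|$ or fewer candidates of $C\setminus J$. For fixed $f$, the critical pairs can be listed in polynomial time. Our linear program is

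$$y\ge0,\qquad y(C)\le k,\qquad y(N(X)\setminus S)\ge1\ \text{ for every critical pair }(X,S).\tag{7}$$

**Lemma 11.** *If $|T^*|\le k$ and $\sigma_f(T^*)\le1$, then the indicator vector of $T^*$ satisfies (7).*

*Proof.* Let $(X,S)$ be critical because of $J$, and suppose that $T^*\cap N(X)\subseteq S$. Let the set $J'=J\cap N(X)$ fail. Then no surviving member is within distance 1 of $X$, and $|T^*\cap J'|\le|S|$. So at most $|S|$ replacements cover $X$ within distance 1. We may take them from $N(X)\setminus J'$, which is disjoint from $J$. This contradicts the choice of $J$. $\blacksquare$

Let $y$ satisfy (7). For each candidate $c$ we maintain pairwise disjoint lists $T_{c,0},\dots,T_{c,f}\subseteq T$. Let $A_{c,i}$ be the set of voters in $B(c)$ that are farther than $\sqrt{3+\varepsilon}$ from every member of $T_{c,i}$. The potential is

$$\Psi=\sum_{c\in C}y_c\sum_{i=0}^f\varphi(c,A_{c,i}).$$

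> **Algorithm 2.** Start with $T$ and all lists empty, and repeat the following steps.
>
> 1. For each $J\subseteq C$ with $|J|\le f$, let $X_J$ be the set of voters farther than $\sqrt{3+\varepsilon}$ from every member of $T\setminus J$. Apply Lemma 10 to $X_J$, $C\setminus J$ and $j=|T\cap J|$. If the first outcome always occurs, return $T$.
> 2. Otherwise, take a set $J$ with the second outcome $X'$. Choose $p\in X'$ maximizing $y(N(p)\setminus T)$, and let $S_p=\{c\in N(p)\setminus T:y_c>0\}$.
> 3. For each $c\in S_p$, choose an index $i(c)$ with $T_{c,i(c)}\cap J=\emptyset$.
> 4. Add a candidate $b\in S_p$ to $T$ and to every list $T_{c,i(c)}$ with $c\in S_p$. Choose $b$ to decrease $\Psi$ as much as possible.

**Theorem 12.** *For every fixed $f$, OFTC has a polynomial-time $\big(\sqrt{3+\varepsilon},\ 20(f+1)^{45f+1}/\varepsilon\big)$-approximation in every dimension.*

*Proof.* By Lemma 11, the smallest guess for which (7) is feasible is at most the optimal score. When Algorithm 2 returns, every failing set $J$ can be repaired with at most $|T\cap J|$ replacements. Hence $\sigma_f(T)\le\sqrt{3+\varepsilon}$. It remains to check that the steps are well defined and to bound their number.

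In step 2, the pair $(X',T\cap J)$ is critical. No member of $T\setminus J$ lies in $N(X')$, because $X'\subseteq X_J$. Therefore

$$y(N(X')\setminus T)=y\big(N(X')\setminus(T\cap J)\big)\ge1,$$

and the chosen voter $p$ satisfies $y(S_p)\ge1/M$.

In step 3, the index $i(c)$ exists because the $f+1$ lists of $c$ are disjoint and $|J|\le f$. The chosen list is contained in $T\setminus J$, so $p\in A_{c,i(c)}$.

Now apply Lemma 1 to $p$ and $S_p$, with $\mu_c=y_c$ and $A_c=A_{c,i(c)}$. It shows that step 4 lowers $\Psi$ by at least $1/(20M)$. The candidate $b$ was not in $T$, so the lists of each candidate remain disjoint.

Initially $\Psi\le(f+1)k/\varepsilon$, and $\Psi$ is never negative. Each iteration takes polynomial time and adds one new member. Thus $|T|\le20M(f+1)k/\varepsilon$, as claimed. $\blacksquare$

## References

1. N. Alon, S. Hanneke, S. Moran, T. Waknine. Uniform convergence at optimal rate and scale. arXiv:2610.24336, 2026.
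2. S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy. Proof verification and the hardness of approximation problems. *J. ACM*, 1998.
3. L. Babai, N. Nisan, M. Szegedy. Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs. *J. Comput. Syst. Sci.*, 1992.
4. M. Bădoiu, K. L. Clarkson. Smaller core-sets for balls. *SODA*, 2003.
5. M. Bădoiu, S. Har-Peled, P. Indyk. Approximate clustering via core-sets. *STOC*, 2002.
6. V. Cohen-Addad, Karthik C. S., E. Lee. Johnson Coverage Hypothesis: Inapproximability of $k$-means and $k$-median in $\ell_p$-metrics. *SODA*, 2022. arXiv:2111.10912.
7. D. Conlon, J. Fox, Y. Zhao. A relative Szemerédi theorem. *Geom. Funct. Anal.*, 2015.
8. T. Feder, D. Greene. Optimal algorithms for approximate clustering. *STOC*, 1988.
9. E. G. Gilbert. An iterative procedure for computing the minimum of a quadratic form on a convex set. *SIAM J. Control*, 1966.
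10. W. T. Gowers. Decompositions, approximate structure, transference, and the Hahn–Banach theorem. *Bull. London Math. Soc.*, 2010.
11. B. Green, T. Tao. The primes contain arbitrarily long arithmetic progressions. *Ann. of Math.*, 2008.
12. V. Guruswami, S. Sandeep. Approximate hypergraph vertex cover and generalized Tuza's conjecture. arXiv:2008.07344, 2020.
13. D. S. Hochbaum, W. Maass. Approximation schemes for covering and packing problems in image processing and VLSI. *J. ACM*, 1985.
14. D. S. Hochbaum, D. B. Shmoys. A unified approach to approximation algorithms for bottleneck problems. *J. ACM*, 1986.
15. D. J. Kleitman, K. J. Winston. On the number of graphs without 4-cycles. *Discrete Math.*, 1982.
16. M. K. Kozlov, S. P. Tarasov, L. G. Khachiyan. The polynomial solvability of convex quadratic programming. *USSR Comput. Math. Math. Phys.*, 1980.
17. E. Lee, V. Nagarajan, L. Wang. On some variants of Euclidean $k$-supplier. arXiv:2112.01700, 2021.
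18. C. Lund, M. Yannakakis. On the hardness of approximating minimization problems. *J. ACM*, 1994.
19. V. Nagarajan, B. Schieber, H. Shachnai. The Euclidean $k$-supplier problem. *Math. Oper. Res.*, 2020.
20. R. Raz. A parallel repetition theorem. *SIAM J. Comput.*, 1998.
21. O. Reingold, L. Trevisan, M. Tulsiani, S. Vadhan. Dense subsets of pseudorandom sets. *FOCS*, 2008.
22. C. Sonar, S. Suri, J. Xue. Fault tolerance in Euclidean committee selection. arXiv:2308.07268, 2023.
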